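# Curling numbers: words avoiding 332, arbitrarily long tails, and the failure of merging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Start with a finite word and repeatedly append its curling number. The curling number conjecture says that a 1 is always reached. We prove this for every starting word, of any length and over any set of integers, that avoids the factor 332. We show that the waiting time is nevertheless unbounded: for starting words of $n$ 2s and 3s, its maximum grows at least linearly in $n$. We also disprove Sloane's conjecture that every starting word eventually produces Gijswijt's sequence.

## 1. Introduction

The *curling number* $\operatorname{cn}(W)$ of a word $W$ is the largest $k$ such that $W$ ends with $Y^k$ for a nonempty word $Y$. We put $\operatorname{cn}(\varepsilon)=1$.

Let $S$ be a word of $N\ge1$ integers. Its *continuation* is the infinite word $w=w_1w_2\cdots$ that begins with $S$ and satisfies
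$$w_{n+1}=\operatorname{cn}(w_1\cdots w_n)\qquad(n\ge N).$$
The letters $w_n$ with $n>N$ are called *generated*. The *tail length* $\tau(S)\le\infty$ is the number of generated letters before the first generated 1. Let $\Omega(n)$ be the maximum of $\tau(S)$ over $S\in\{2,3\}^n$. The continuation of $S=1$ is Gijswijt's sequence $G=1,1,2,1,1,2,2,2,3,\dots$

### Previous results

**Finiteness.** Van de Bult, Gijswijt, Linderman, Sloane and Wilks [1] conjectured that $\tau(S)$ is always finite. Chaffin, Linderman, Sloane and Wilks [3] verified this by computer for words of 2s and 3s of length at most 48. They extended the search to length 80 for words without 33 and without fourth powers. They also conjectured that every word setting a new record for $\Omega$ avoids 33 [3, Conjecture 2, property P3].

**Long tails.** The computations in [3] give $\Omega(48)=131$, $\Omega(80)\ge173$ and $\Omega(227)\ge369$. The growth of $\Omega$ and the existence of an algebraic construction of good starting words are left open in [3, §§2.1, 2.3] and [4]. I know of no earlier proof that $\Omega$ is unbounded.

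**Merging.** Say that $S$ *merges* if its continuation is $PG$ for a finite word $P$. If the curling number conjecture is true, every $S$ without a 1 merges [3, §5]. Sloane conjectured that every starting word merges [8, §4.3].

The recent paper [2] studies repetition avoidance in curling-number transforms and does not address these problems.

### New results

An infinite word is *recurrent* if each of its factors occurs infinitely often.

**Theorem 1.** If $S$ does not contain the factor $332$, then $\tau(S)<\infty$. Moreover, if $S$ is any word with $\tau(S)=\infty$, then its continuation $w$ has the following properties:

- (a) the factor $2332$ occurs infinitely often;
- (b) no suffix of $w$ is recurrent.

In particular, the conjectured property P3 implies the curling number conjecture for all words of 2s and 3s, because a shortest counterexample would set a new record.

**Theorem 2.** We have $\Omega(n)>n/4$ for all $n\ge13$, and $\Omega(n)\ge8n$ for infinitely many $n$. For example, $\Omega(393)\ge3270$. The starting words are explicit and avoid 33.

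There is also a uniformly recurrent word $y\in\{2,3\}^{\mathbb Z}$, avoiding 33, such that $y_{n+1}=\operatorname{cn}(\cdots y_{n-1}y_n)$ for all $n\in\mathbb Z$.

Thus the curling number conjecture is false for left-infinite starting words, and Theorem 1 depends essentially on $S$ being finite.

**Theorem 3.** If the continuation of $S$ equals $PG$, then $P$ contains no generated 1. The word $S=1,2$ does not merge, so Sloane's merging conjecture is false.

The full curling number conjecture is not proved here: starting words containing 332 remain open. Nor do I give an upper bound matching Theorem 2.

### Method

Van de Pol [7] determined the growth rate of $G$ by identifying its glue words with the prefixes of a higher-order sequence that have small curling number. We show that these same words fill the gaps in the continuation of an *arbitrary* starting word. This gives Theorem 3 quickly. It also reduces Theorem 1(a) to words without 33, where the number of cubes covering a position turns out to be bounded. Theorem 2 uses a block recursion in which every position ends with a square. No proof relies on a computer.

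## 2. Gaps in an arbitrary continuation

For $m\ge1$, let $A^{(m)}$ be the sequence that starts with $m$ and is extended by appending $\max(m,\operatorname{cn})$. Thus $A^{(1)}=G$. Let $T^{(m)}_1,T^{(m)}_2,\dots$ be the prefixes of $A^{(m+1)}$ with curling number at most $m$, in order of length. By [7, Lemma 5], these are exactly the concatenated glue words of [1].

We use four published results.

- **(G1)** Every $A^{(m)}$ is unbounded [1].
- **(G2)** For each $t\ge1$, the sequence $G$ begins with $B_tB_t$, where $B_t$ is a word ending in $1\,T^{(1)}_t$ ([1] and [7, Lemma 4]; here $B_1=1$).
- **(FW)** A word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$ [5].
- **(MRS)** An infinite word over a finite alphabet is ultimately periodic if all its sufficiently long prefixes end with a cube. This is a special case of the main theorem of [6].

A word is *primitive* if it is not a proper power. Two elementary observations, both used in [1] for the sequences $A^{(m)}$, hold in any continuation.

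- **(O1)** A generated letter that has not occurred before is followed by 1.
- **(O2)** If the last copy of $Y$ in an occurrence of $Y^k$ contains a generated letter $m$, then $k\le m+1$.

For (O2), write $Y=UmV$. That letter $m$ is preceded by $(mVU)^{k-1}$, so $m\ge k-1$.

**Lemma 4.** Let $m\in\{1,2\}$, and suppose that all generated letters are at least $m$. After each generated $m$ there is another $m$, and the word between the two is some $T^{(m)}_t$.

*Proof.* Suppose a generated $m$ has been followed by a possibly empty prefix $P$ of $A^{(m+1)}$. Let $k$ be the next letter, so $k\ge\operatorname{cn}(P)$. If $k=m$, then $P$ is some $T^{(m)}_t$.

If $k>m$, we claim that $k=\max(m+1,\operatorname{cn}(P))$, which is the next letter of $A^{(m+1)}$. This is clear when $k=\operatorname{cn}(P)$. Otherwise the current word ends with a power $Y^k$ longer than $P$. Then $Y$ contains $m$, so it ends with $mP$. By (O2), $k=m+1$, which proves the claim.

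If no further $m$ occurred, $w$ would therefore end with $A^{(m+1)}$. That sequence is unbounded and has no 1, contrary to (O1). ∎

*Proof of Theorem 3.* Suppose $w=PG$ and $P$ contains a generated 1. The last 1 of $P$ is then generated. Since $G$ starts with 1, Lemma 4 shows that $P$ ends with $1T$, where $T=T^{(1)}_t$ for some $t$.

By (G2), $G$ begins with $X1TX1T$ for some word $X$. So $w$ contains $(1TX)^2\,1$, and this last 1 is generated. That is impossible, since it follows a square.

The continuation of $1,2$ begins $1,2,1,1,2,1,2$. Its third letter is a generated 1, so merging would require $|P|\le2$. But the prefix $1,1,2,1,1$ of $G$ does not start at any of the first three positions. ∎

## 3. Proof of Theorem 1

Throughout this section, assume $\tau(S)=\infty$.

By (O1), $w$ uses finitely many letters. It is not ultimately periodic, since otherwise its curling numbers would be unbounded. By (MRS), infinitely many generated letters equal 2.

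Call the word between two consecutive generated 2s a *gap*. By Lemma 4, each gap is some $T_t:=T^{(2)}_t$. Since $A^{(3)}=3,3,3,3,4,\dots$, we have
$$T_1=\varepsilon,\qquad T_2=3,\qquad T_3=33.$$
By (G1), only finitely many different gaps occur.

### 3.1 Cubes and gaps

**Lemma 5.** Suppose that $Y^3$ ends at a position $n\ge3N$ and that $Y$ contains a 2. Let $Y$ begin with $H2$ and end with $2P$, where $H$ and $P$ contain no 2. Then $Y^3$ is followed by $H$. Moreover, the gap $PH$ at the junction of the second and third copies of $Y$ is a proper prefix of the gap following the last 2 of $Y^3$.

*Proof.* The second and third copies of $Y$ consist of generated letters, so $PH$ is a gap.

The current word ends with a cube, so its next letter is at least 3 and the final gap continues. All gaps are prefixes of $A^{(3)}$. Hence, if $H$ is nonempty, this next letter is the first letter of $H$. The period $|Y|$ persists, and the word again ends with a cube. Repeating this argument produces all of $H$, and then one more letter that is at least 3. ∎

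**Lemma 6.** Only finitely many cubes start at any given position.

*Proof.* By Lemma 5, a sufficiently long cube can be shifted to the right, keeping its period, until it starts with a 2. So we may assume that the given position carries a 2.

Suppose infinitely many cubes start there. Every sufficiently long root ends with $2T$ for some gap $T$. There are finitely many different gaps, so we can choose roots $Y,Z$ ending with the same $2T$, with $|Y|>N$ and $|Z|\ge3|Y|$.

Then $Y^3$ is a prefix of $Z$, so $ZZ$ contains $2TY^3$. Writing $Y=X2T$, we find the cube $(2TX)^3$ followed by a generated 2. This is impossible. ∎

**Lemma 7.** If $2332$ occurs only finitely often, then all sufficiently late gaps are $\varepsilon$ or $3$.

*Proof.* Otherwise, let $t\ge3$ be least such that the gap $T_t$ occurs infinitely often. By assumption, $t\ge4$.

Consider a late occurrence of this gap, and let its prefix $P=T_{t-1}$ end at position $n$. The next letter is at least 3, while $\operatorname{cn}(P)\le2$. So a cube whose root ends with $2P$ ends at $n$.

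By Lemma 5, the gap at the junction of the second and third copies begins with $T_{t-1}$ and is shorter than $T_t$. It therefore equals $T_{t-1}$. This junction lies at a position at least $2n/3$. Hence the gap $T_{t-1}$ occurs infinitely often, contrary to the choice of $t$. ∎

### 3.2 Proof of (a)

Suppose (a) fails. By Lemma 7, there is $M>N$ such that $w_Mw_{M+1}\cdots$ consists of 2s and 3s and avoids 33. This suffix contains no fourth power, since the next letter would be at least 4. In this subsection, a *cube* means an occurrence of a cube, viewed as an interval of positions.

**Step 1. Every cube starting after $M$ ends with 2 and is preceded by 3.**

Let the cube occupy $[i,j]$. Then $w_{j+1}=3$, so $w_j=2$. If $w_{i-1}=2$, then $[i-1,j-1]$ is also a cube. This would force $w_j\ge3$.

**Step 2. At most one cube starts at each position after $M$.**

Suppose $Y^3$ and $Z^3$ start at $i>M$, with $p=|Y|<q=|Z|$. The word $Z$ is primitive, because there are no fourth powers.

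If $3p\ge p+q$, then (FW) applied to $Y^3$ makes $Z$ a proper power. So $3p<p+q<2q$, and $Y^3$ is a prefix of $Z^2$. Thus $Y^3$ also starts at $i+q$. By Step 1, the letter $w_{i+q-1}$ is 3. But it is also the last letter of $Z$, which is 2 by Step 1.

**Step 3. The number of cubes containing a position is bounded.**

Let $C$ be the number of cubes starting at or before $M$. It is finite by Lemma 6. Fix $n>M$, and let $h$ be the number of 3s in $w_M\cdots w_{n-1}$.

By Steps 1 and 2, at most $C+h$ cubes start at or before $n$. Each of the $h$ letters 3 is immediately preceded by a cube, so at least $h$ cubes end before $n$. Hence at most $C$ cubes contain $n$.

**Step 4. There are arbitrarily long chains of nested cubes.**

We show by induction that there is $L_d$ such that every interval of $L_d$ positions after $M$ contains $d$ strictly nested cubes. Take $L_0=1$. Given $L=L_d$, put
$$R=L+5\cdot2^L,\qquad L_{d+1}=(C+1)(R+1).$$

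Suppose an interval $I$ of length $L_{d+1}$ contains no chain of $d+1$ nested cubes. Every cube inside $I$ then has length at most $L$, since a longer one would properly contain a chain of $d$ cubes.

By Step 3, at most $C$ cubes start before $I$ and end in $I$. So $I$ has a subinterval $J$ of length $R$ in which none of these ends. Within $J$, any $L$ consecutive letters determine the next letter: it is 3 if they end with a cube, and 2 otherwise.

Two of the first $2^L+1$ factors of length $L$ in $J$ are equal. Therefore, after at most $2^L$ letters, the rest of $J$ has a period of at most $2^L$. It then contains a fourth power. This contradiction completes the induction.

Taking $d=C+1$ in Step 4 contradicts Step 3. This proves (a).

Now consider the first occurrence of $332$ in $w$, which exists by (a). If it is not contained in $S$, the prefix of $w$ ending with it must end with a square $YY$. The suffix $332$ rules out $|Y|=1$ and $|Y|=2$. If $|Y|\ge3$, there is an earlier occurrence of $332$. So $S$ contains $332$, which proves the first assertion of Theorem 1. ∎

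### 3.3 Proof of (b)

Suppose $w$ has a recurrent suffix $x=x_1x_2\cdots$. Passing to a later suffix, assume that $x$ starts with a generated 2. Put $f(U)=\max(2,\operatorname{cn}(U))$.

By Lemma 6, only finitely many cubes start before $x$, and the exponents of powers in $w$ are bounded. So there is $n_0$ such that
$$x_{n+1}=f(x_1\cdots x_n)\qquad(n\ge n_0).$$
For $p\ge1$, let $\ell(p)$ be the length of the longest common prefix of $x$ and $x_{p+1}x_{p+2}\cdots$. It is finite because $x$ is not periodic.

**Claim.** If $\ell=\ell(p)\ge n_0$, then $x_1\cdots x_{p+\ell}$ ends with a cube $Y^3$, where $Y$ is primitive and $3|Y|>\ell$.

Indeed, $U=x_1\cdots x_\ell$ is a suffix of $x_1\cdots x_{p+\ell}$, and these two prefixes are followed by different letters. So $f(x_1\cdots x_{p+\ell})>f(U)$. The longer prefix therefore ends with a power $Y^k$ longer than $U$, where $k\ge3$ is its curling number. Maximality of $k$ makes $Y$ primitive. As $U$ contains a 2, so does $Y$, and (O2) gives $k=3$. This proves the claim.

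*The word $x$ has finitely many square prefixes.* Let $\mathcal P$ be the set of lengths of primitive words whose square is a prefix of $x$. By Lemma 6, choose $p_0>n_0$ larger than the root length of every cube prefix of $x$.

Let $p\in\mathcal P$ with $p\ge p_0$. Then $\ell(p)\ge p$, so the claim gives a cube of root length $q>p/3$ inside a prefix of period $p$. The choice of $p_0$ gives $q\ne p$. Both roots are primitive, so (FW) forces $3q<p+q$, that is, $2q<p$.

The prefix of length $\ell(p)$ has period $q$, so $q\in\mathcal P$ and $\ell(q)\ge\ell(p)-q$. Hence
$$p/3<q<p/2,\qquad \ell(q)-q>\ell(p)-p\ge0.$$
Iterate $p\mapsto q$ until the value falls below $p_0$. By the second inequality, this takes at most $E=\max_{r<p_0}\ell(r)$ steps. So $p<3^Ep_0$, and $\mathcal P$ is finite. As each $\ell(p)$ is finite, $x$ has finitely many square prefixes.

*Conclusion.* Choose $L\ge n_0$ so large that no square prefix has root length greater than $L/3$. By recurrence, there is a least $p\ge1$ with $\ell=\ell(p)\ge L$. Take $Y$ from the claim and put $q=|Y|$.

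The prefix $U$ of length $\ell$ has period $q>L/3$, so $\ell<2q$. From $3q\le p+\ell$ we get $q<p$. Since $U$ is a suffix of $Y^2$, its occurrence at shift $p$ is repeated $q$ positions earlier. Thus $\ell(p-q)\ge L$, contrary to the choice of $p$. ∎

## 4. Proof of Theorem 2

### 4.1 Blocks

We use letters $a,b,c$ with weights $v(a)=1$, $v(b)=2$, $v(c)=3$, and the coding
$$\pi(a)=23,\qquad\pi(b)=223,\qquad\pi(c)=2223.$$

A *pattern* is a factor $s\,YtYtY\,u$, where $s,t,u$ are letters and $Y$ is a possibly empty word. Its *period* is $|Yt|$. It is *tight* if $v(s)+v(u)=v(t)$. A word is *legal* if all its patterns are tight.

A letter $x_i$ of a finite word $x$ is *justified* if both of the following hold.

- **(J1)** Either $x_i=c$, or $x_1\cdots x_i$ ends with a tight pattern.
- **(J2)** The word $x_1\cdots x_{i-1}$ ends with some $sYtY$ with $v(s)\ge v(t)$.

**Lemma 8.** If $x$ is legal and $x_i$ is justified, then each letter of the block $\pi(x_i)$ is the curling number of the part of $\pi(x)$ preceding it.

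*Proof.* Put $W_j=\pi(x_1\cdots x_{i-1})\,2^j$ for $0\le j\le v(x_i)$. We must show that $\operatorname{cn}(W_j)$ is 2 for $j<v(x_i)$ and is 3 for $j=v(x_i)$.

For $k\ge2$, the word $W_j$ ends with a $k$th power whose root contains a 3 if and only if $x_1\cdots x_{i-1}$ ends with some $s(Yt)^{k-1}Y$ satisfying
$$v(t)-v(s)\le j\le v(t).$$
The root is then the word $2^{v(t)-j}\,3\,\pi(Y)\,2^j$.

For $k=3$, legality gives $v(t)-v(s)=v(x_i)$. So such a cube can end $W_j$ only when $j=v(x_i)$. The same holds for the cube $222$. Conversely, (J1) supplies a cube when $j=v(x_i)$. There is no fourth power at that point, since it would give a cube at the end of $W_{j-1}$.

Finally, (J2) supplies a square for $j=0$ and $j=1$, and $22$ is a square for $j=2$. ∎

### 4.2 Two morphisms

Define morphisms $\alpha$ and $\beta$ by the following table, and put $\psi=\alpha\circ\beta$.

| | $a$ | $b$ | $c$ |
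|---|---|---|---|
| $\alpha$ | $bacc$ | $bcacc$ | $bccacc$ |
| $\beta$ | $abcc$ | $acbcc$ | $accbcc$ |

Each $\sigma\in\{\alpha,\beta\}$ has the form
$$\sigma(r)=d\,c^{\,v(r)-1}\,e\,cc,\qquad\{d,e\}=\{a,b\}.$$
So $|\sigma(r)|=v(r)+3$. For $r\ne t$ and $\mu=\min(v(r),v(t))$, we have:

> **(1)** The longest common prefix of $\sigma(r)$ and $\sigma(t)$ has length $\mu$. Their longest common suffix has length $\mu+2$.

**Lemma 9.** Let $sYtYtYu$ be a tight pattern. In its image under $\sigma$, the factor from the letter $d$ of $\sigma(s)$ to the letter $e$ of $\sigma(u)$ is a tight pattern of period $p=|\sigma(Yt)|$.

*Proof.* Both $v(s)$ and $v(u)$ are less than $v(t)$. By (1), the word strictly between these two letters has period $p$. Its length is
$$(v(s)+2)+(3p-v(t)-3)+v(u)=3p-1.$$
The letter that would continue its period is $c$. So the factor has the form $d\,Y'cY'cY'\,e$, and $v(d)+v(e)=3=v(c)$. ∎

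Write $\psi(c)=UcV$ with $U=baccb$, and define the two-sided word
$$z=\cdots\psi^2(U)\,\psi(U)\,U\,c\,V\,\psi(V)\,\psi^2(V)\cdots.$$
Up to a shift, $\psi(z)=z$. Thus $z'=\beta(z)$ satisfies $\alpha(z')=z$. Each $\psi$-image of a letter contains all three letters, so $z$ is uniformly recurrent.

**Lemma 10.** The words $z$ and $z'$ are legal.

*Proof.* We use induction on the period $p$ of a pattern, for both words at once. Consider a pattern in $\sigma(x)$, where $(\sigma,x)$ is $(\beta,z)$ or $(\alpha,z')$. The word $\sigma(x)$ has the following properties:

- it contains no $ccc$;
- each $d$ begins $de$, $dce$ or $dcce$;
- each $e$ begins $eccd$.

If $p=1$, the pattern is $dcce$ or $eccd$, and both are tight.

Let $p\ge2$. Let $F=YtYtY$ be the middle of the pattern, and let $\rho$ be its two-sided extension with period $p$. Every factor of $\rho$ of length at most $2p$ occurs in $F$. Since $2p\ge4$, the word $\rho$ has the three listed properties. Hence $\rho=\sigma(\rho')$, where $\rho'$ has a period $m<p$, and any $m$ consecutive letters of $\rho'$ have an image of length $p$.

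The word $F$ contains two letters $d$, so it contains the complete image of a letter. Align $x$ and $\rho'$ at that letter, and let $I$ be the maximal interval around it on which they agree. Then $|I|\le3m-1$. Otherwise $x$ would contain a pattern of period $m$ with $u=t$, which is not tight.

By (1), the maximal interval around $F$ on which $\sigma(x)$ and $\rho$ agree consists of the image of $I$ and parts of the two neighbouring images. It omits at least one letter of the left neighbouring image in $\rho$, and at least three letters of the right one. If $|I|\le3m-2$, its length is therefore at most $3p-4$. This is impossible, since $|F|=3p-1$.

So $|I|=3m-1$. Together with its two neighbouring letters, $I$ is a pattern of period $m$ in $x$, which is tight by induction. By Lemma 9, the interval of agreement around $F$ has length $3p-1$ and is the middle of a tight pattern. It must equal $F$. ∎

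**Lemma 11.** If $x_i$ is justified in $x$, then every letter of the block $\psi(x_i)$ is justified in $\psi(x)$.

*Proof.* We first show that if $i\ge2$ and $x_i$ satisfies (J1), then all letters of $\sigma(x_i)$ satisfy (J1) in $\sigma(x)$. The letter $d$ ends the tight pattern $eccd$. The letter $e$ ends $dcce$ if $x_i=c$, and otherwise ends the pattern given by Lemma 9. Applying this with $\beta$ and then with $\alpha$ proves (J1).

For (J2), consider a prefix of $\psi(x)$ immediately preceding a letter of $\psi(x_i)$. If its last two letters have nonincreasing weights, take $Y=\varepsilon$. Otherwise, the table for $\alpha$ shows that it ends with one of
$$ccbc,\qquad bcac,\qquad ccac,\qquad bac. \tag{2}$$
The first three have the form $sYtY$ with $Y=c$ and $v(s)\ge v(t)$.

The factor $bac$ occurs only at the start of an image $\alpha(a)$. In $\beta(x)$, the letter $a$ occurs only at the start of an image. So the remaining prefix to consider is $\psi(x_1\cdots x_{i-1})\,bac$.

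By assumption, $x_1\cdots x_{i-1}$ ends with $sYtY$, where $v(s)\ge v(t)$. Write $\beta(t)=aR$. Then $R$ is a proper suffix of $\beta(s)$. Hence $\beta(x_1\cdots x_{i-1})\,a$ ends with $(R\,\beta(Y)\,a)^2$, preceded by at least one letter.

Write $\alpha(R\,\beta(Y)\,a)=Qc$. Every $\alpha$-image ends with $c$, so $\psi(x_1\cdots x_{i-1})\,bacc$ ends with $cQcQc$. Deleting the last letter leaves the suffix $cQcQ$, as (J2) requires. ∎

### 4.3 The two-sided example

The last letter of $cbc$ is justified. By Lemma 11, every letter of the final block $\psi^k(c)$ of $\psi^k(cbc)$ is justified.

Since $U$ ends with $cb$, the central block $\psi^k(c)$ of $z$ is preceded by $\psi^k(cb)$. These central blocks exhaust $z$. So each letter of $z$ is justified in every sufficiently long factor ending at that letter.

By Lemmas 8 and 10, the word $y=\pi(z)$ satisfies $y_{n+1}=\operatorname{cn}(\cdots y_{n-1}y_n)$ for all $n$. It is uniformly recurrent and avoids 33.

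### 4.4 Finite starting words

Put $S_0=bacc$ and $R_0=\alpha(ccbcc)\,bac$. Then $S_0R_0$ is $\alpha(accbcca)$ without its last letter. It is a factor of $z$, because $accbcca=\beta(c)a$ is a factor of $z'$.

Every letter of $R_0$ is justified in $S_0R_0$:

- For (J1), each $b$ ends $accb$, and the $a$ in each $\alpha(c)$ ends $bcca$. The other two letters $a$ are covered by Lemma 9, applied to the tight patterns $accb$ and $bcca$ in $accbcca$.
- For (J2), use the list (2). No letter of $R_0$ is immediately preceded by $bac$.

By Lemma 11, every letter of $\psi^k(R_0)$ is justified in $\psi^k(S_0R_0)$. This word is a factor of $z$, so it is legal. Lemma 8 now gives
$$\tau\bigl(\pi\psi^k(S_0)\bigr)\ge|\pi\psi^k(R_0)|\qquad(k\ge0). \tag{3}$$

For a word $W$ over $\{a,b,c\}$, record the numbers $(i,j)$ of 2s and 3s in $\pi(W)$. Both $\alpha$ and $\beta$ act by $(i,j)\mapsto(3i+6j,\ i+3j)$. So $\psi$ acts by
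$$(i,j)\mapsto(15i+36j,\ 6i+15j).$$
The pairs for $S_0$, $R_0$ and $\psi(S_0)$ are $(9,4)$, $(78,32)$ and $(279,114)$. Coordinatewise,
$$(78,32)\ge8\,(9,4),\qquad(279,114)\le31\,(9,4).$$
The linear map preserves these inequalities. With $n_k=|\pi\psi^k(S_0)|$, we obtain
$$n_0=13,\qquad n_{k+1}\le31n_k,\qquad|\pi\psi^k(R_0)|\ge8n_k.$$
Hence $\Omega(n_k)\ge8n_k$ for all $k$. For $k=1$, inequality (3) gives $\Omega(393)\ge3270$.

Finally, let $n_k\le n<n_{k+1}$. Take an occurrence of $\psi^k(S_0R_0)$ in $z$, and extend the starting word $\pi\psi^k(S_0)$ to the left inside $\pi(z)$ until it has length $n$.

By Lemma 8, extending to the left by whole blocks does not change the curling numbers that generate $\pi\psi^k(R_0)$. Curling numbers are nondecreasing under left extension, so an extension ending inside a block does not change them either. Therefore
$$\Omega(n)\ge8n_k>\frac{8n}{31}>\frac n4 .$$
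This completes the proof of Theorem 2. ∎

*Remark.* The word $\pi(S_0R_0)$ has length 123 and begins with $22323222322$. This is the record holder of length 11 found by computer in [3], whose tail length is $112=123-11$. The construction thus extends that example to an infinite family.

## References

1. F. J. van de Bult, D. C. Gijswijt, J. P. Linderman, N. J. A. Sloane and A. R. Wilks, A slow-growing sequence defined by an unusual recurrence, *J. Integer Seq.* 10 (2007), Article 07.1.2.
2. G. Caveney, H. Dong and J. Shallit, Repetition avoidance in curling-number transforms, arXiv:2608.15670 (2026).
3. B. Chaffin, J. P. Linderman, N. J. A. Sloane and A. R. Wilks, On curling numbers of integer sequences, *J. Integer Seq.* 16 (2013), Article 13.4.3.
4. B. Chaffin and N. J. A. Sloane, The curling number conjecture, arXiv:0912.2382.
5. N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions, *Proc. Amer. Math. Soc.* 16 (1965), 109–114.
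6. F. Mignosi, A. Restivo and S. Salemi, Periodicity and the golden ratio, *Theoret. Comput. Sci.* 204 (1998), 153–167.
7. L. van de Pol, The growth rate of Gijswijt's sequence, *J. Integer Seq.* 28 (2025), Article 25.4.6; arXiv:2209.04657.
8. N. J. A. Sloane, "A Handbook of Integer Sequences" fifty years later, arXiv:2301.03149 (2023).
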